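\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\tilde v}
\newcommand{\ts}{\tilde s}
\newcommand{\tz}{\tilde z}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{\bf Comparative Statics of Flexible Information Acquisition in the Kyle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An informed trader buys a signal at an entropy cost and then trades in the continuous-time Kyle model. Viswanathan and Xing (2026) derive the optimal signal. From the normal prior and numerical examples, they conclude that costlier information makes the posterior expected payoff less variable and closer to normal. We prove both statements for every prior with finite variance and any number of assets. Closeness is measured by the Wasserstein distance to the nearest shifted and rescaled copy of the noise trade distribution. The proof rests on a sharp differential inequality for the trading profit. The natural stronger statements are false: optimal signals need not be ranked in the Blackwell order, and the standardized posterior expected payoff can move away from normality. As the cost grows, its kurtosis tends to $3$ if and only if the prior satisfies $\Prob(|\tv|>x)=o(x^{-8}\log^2x)$. We also show that the optimal signal is essentially unique, and that it is an equilibrium choice when market makers cannot observe it.
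\end{abstract}

\section{Introduction}

How does the price of information affect what an insider learns, and hence what prices reveal? In the model of \cite{Kyle1985} with a normal payoff and a normal signal, the insider chooses a single precision, and she lowers it when information becomes more expensive. \cite{VX2026} remove the normality restrictions. Their trader may design any signal and pays for its mutual information with the payoff, as in \cite{Sims2003}. They show that a normally distributed signal with a logit posterior is optimal. They then describe how this solution responds to a higher information cost or to less noise trading: the variance of the posterior expected payoff falls, and its distribution moves toward a normal one. The fall in variance is proved for a normal prior. For other priors, both statements rest on computations with two-point and double exponential distributions.

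We prove these comparative statics for every prior with finite variance, with one asset or many. Revealed preference shows that costlier information lowers the trading profit and the mutual information. It says nothing about the variance of the posterior expected payoff, and in fact the variance depends on the profit in the opposite direction. The variance that remains after the signal is observed is proportional to the \emph{product} of the profit and the unit cost of information. The question is therefore whether the profit can fall faster than the cost rises, and answering it requires a bound on a second derivative of the trader's value.

Our main result, Theorem \ref{thm:main}, gives the best such bound. At given levels of profit and cost, the profit responds to the cost most strongly when the prior is normal. With one asset, this bound is equivalent to the statement that the Wasserstein distance from the posterior expected payoff to the family of normal laws decreases with the cost. The decrease in variance follows from it.

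We then determine how far the theorem can be strengthened in the case of one asset. The theorem lists all the restrictions that link the profits at two cost levels. The variance cannot be replaced by an arbitrary convex function: for a three-point prior, costlier information raises the value of a call option on the terminal price. The distance to normality cannot be replaced by its standardized version either. Standardized normality is recovered in the limit of high cost exactly when the tails of the prior satisfy a condition that we identify. For a Student prior, for example, the kurtosis of the posterior expected payoff tends to $3$ only with at least eight degrees of freedom.

Our work draws on three literatures. The first concerns information acquisition before informed trading. We use the equilibrium of \cite{Back1992} and the transport formula for the profit due to \cite{BCEL2021}. \cite{VX2026} maximize this profit net of the information cost, which treats the choice of signal as public. \cite{BB2020} show, under other cost specifications, that unobservable acquisition can destroy equilibrium. We show that with an entropy cost, public and unobservable acquisition have the same outcome.

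The second is rational inattention. The logit form goes back to \cite{MM2015}, and our verification of equilibrium uses the optimality condition of \cite{CDL2019}. \cite{Engh2026} develops the connection with entropic optimal transport for general choice sets.

The third is entropic optimal transport itself. \cite{CT2021} differentiate its value in the regularization parameter. \cite{dBL2020} and \cite{BWO2020} give bounds on the value that are attained by normal laws, and a recent preprint \citep{IMMSE2026} relates the value to an integrated estimation error. Applying the inequality of \cite{BL1976} to the conditional laws of an entropic coupling is an idea that we take from \cite{CP2022}. We need a dimensional refinement of that inequality, of the kind studied by \cite{Harge2008}, \cite{Nguyen2014}, and \cite{BGG2018}. Our bound resembles the single-crossing property of the estimation error under additive Gaussian noise \citep{GWSV2011}. There the signal is fixed up to its noise level, whereas here it is redesigned at every cost. We are not aware of an earlier statement of the bound.

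Section \ref{sec:model} sets up the model, and Section \ref{sec:signal} characterizes the optimal signal. Section \ref{sec:main} contains the comparative statics and the examples that delimit them. Section \ref{sec:limit} treats the limit of expensive information, and Section \ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{Model setup}\label{sec:model}

\subsection{Information acquisition and equilibrium}

There are $d\ge1$ assets, with payoff vector $\tv$ announced at time $T$. Throughout, the prior $p$ of $\tv$ is any Borel probability measure on $\R^d$ with
\[
0<\Sigma:=\E\big|\tv-\E\tv\big|^2<\infty .
\]
For a random vector, ``variance'' means the sum of the variances of the components. At time $0$ the trader chooses a signal $\ts$, with values in any standard Borel space, and pays $\lambda I(\tv;\ts)$. Here $\lambda>0$ and $I$ is mutual information.

Cumulative noise trades $Z$ form a Brownian motion with covariance $\sigma_Z^2\Id$ per unit of time, independent of $(\tv,\ts)$.\footnote{A general nonsingular covariance reduces to this case by a linear change in the units of the assets.} We write $\sigma:=\sigma_Z\sqrt T$, and $G:=N(0,\sigma^2\Id)$ for the law of $Z_T$. The trader observes $\ts$ and $Z$ and trades at the rate $\theta_t$. Market makers see the total order $Y_t=\int_0^t\theta_u\,du+Z_t$.

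Suppose first that market makers know which signal has been chosen. Let $F_s$ be the law of $\E[\tv|\ts]$. The equilibrium trading profit found by \citet[Theorems 3.1 and 3.2]{BCEL2021} is
\begin{equation}\label{eq:profit}
\Pi(\ts)=\frac12\Big\{\E\big|\E[\tv|\ts]\big|^2+\E|Z_T|^2-W_2^2(F_s,G)\Big\}
=\sigma\max_{\zeta\sim\gamma}\E\big[\E[\tv|\ts]\cdot\zeta\big],
\end{equation}
where $\gamma:=N(0,\Id)$ and the maximum is over all couplings. The problem studied by \cite{VX2026} for $d=1$ is
\begin{equation}\label{eq:public}
\sup_{\ts}\ \big\{\Pi(\ts)-\lambda I(\tv;\ts)\big\}.
\end{equation}

If the choice of signal is hidden, prices cannot respond to it. A \emph{pricing rule} is given by a convex $C^1$ function $\Gamma$ with $\nabla\Gamma\in L^2(G)$, through
\[
P_t=\nabla\Gamma_t(Y_t),\qquad \Gamma_t(y):=\E\,\Gamma(y+Z_T-Z_t).
\]
A trading rate is \emph{admissible} if $\int_0^T|\theta_t|\,dt<\infty$ a.s., $\E|Y_T|^2<\infty$, and $\int P\cdot dZ$ is a martingale on $[0,T]$.

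\begin{definition}\label{def:eq}
An inconspicuous equilibrium consists of a pricing rule, a signal, and an admissible trading rate such that $Y$ has the law of $Z$, $P_t=\E[\tv|\mathcal F^Y_t]$ for $t\le T$, and the signal and trading rate maximize
\[
\E\int_0^T(\tv-P_t)\cdot\theta_t\,dt-\lambda I(\tv;\ts)
\]
among all signals and admissible rates, with the pricing rule held fixed.
\end{definition}

\subsection{An entropic transport problem}

Put $\kappa:=\sigma/\lambda$. A higher information cost and a lower volatility of noise trades both decrease $\kappa$. Define
\begin{equation}\label{eq:V}
V(\kappa):=\sup\big\{\kappa\,\E[\tv\cdot\tz]-I(\tv;\tz):\ \tv\sim p,\ \tz\sim\gamma\big\}.
\end{equation}
We use the following standard result; see \cite{RT1993} and \citet[Section 4]{Nutz2022}. It applies because both marginals have finite second moments. The supremum in \eqref{eq:V} is attained by a unique joint law $\pi_\kappa$, and
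\begin{equation}\label{eq:density}
\frac{d\pi_\kappa}{d(p\otimes\gamma)}(v,z)=e^{\kappa v\cdot z-a(v)-b(z)},\qquad a\in L^1(p),\quad b\in L^1(\gamma).
\end{equation}
Conversely, a law with marginals $p,\gamma$ and a density of this form equals $\pi_\kappa$. It follows that $V(\kappa)=\int a\,dp+\int b\,d\gamma$.

We take the version $b(z)=\log\int e^{\kappa v\cdot z-a(v)}p(dv)$. This function is convex and finite almost everywhere, so it is finite and smooth everywhere. From now on $(\tv,\tz)$ has law $\pi_\kappa$. The posterior given $\tz=z$ is
\begin{equation}\label{eq:posterior}
p_\kappa(dv|z)=e^{\kappa v\cdot z-a(v)-b(z)}p(dv).
\end{equation}
Let $m(z)=m_\kappa(z)$ be its mean and $S(z)$ its covariance matrix. Differentiation gives
\begin{equation}\label{eq:derivatives}
\nabla b=\kappa m,\qquad \nabla m=\kappa S .
\end{equation}

\section{The optimal signal}\label{sec:signal}

Formula \eqref{eq:posterior} is the logit posterior of \citet[Propositions 4.2 and 5.1]{VX2026}, who derive it for one asset and a prior that is finitely supported or has a density. The next result removes these restrictions, identifies all optimal signals, and covers hidden acquisition.

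\begin{proposition}\label{prop:signal}
\begin{enumerate}
\item[(i)] The value of \eqref{eq:public} is $\lambda V(\kappa)$. A signal is optimal if and only if the posterior it induces has the same distribution as $p_\kappa(\cdot|\tz)$. Its trading profit is then $\sigma\E[\tv\cdot\tz]$. The law of $m(\tz)$ has no atoms, so every signal with an atom is strictly suboptimal.
\item[(ii)] The signal $\tz$, the rate $\theta_t=(\sigma\tz-Y_t)/(T-t)$, and the pricing rule $\Gamma(y)=\lambda b(y/\sigma)$ form an inconspicuous equilibrium. In every inconspicuous equilibrium, the signal is optimal for \eqref{eq:public}, $(\tv,Y_T/\sigma)\sim\pi_\kappa$, and $P_T=m(Y_T/\sigma)$.
\end{enumerate}
\end{proposition}

The trader's final order is a noisy function of her signal, and in equilibrium it is normal. She does best to learn that order and nothing else. In particular, the distribution of posteriors depends on $\lambda$, $\sigma_Z$, and $T$ only through $\kappa$, whether or not the prior is symmetric.

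\section{Comparative statics}\label{sec:main}

\subsection{Variance and distance to normality}

Let $F_\kappa$ be the law of the posterior expected payoff $m(\tz)$, which is also the terminal price. We study three quantities:
\[
C(\kappa):=\E[\tv\cdot\tz],\qquad R(\kappa):=\E|\tv-m(\tz)|^2,\qquad
D(\kappa):=\min_{\mu\in\R^d,\ \tau\ge0}W_2^2\big(F_\kappa,N(\mu,\tau^2\Id)\big).
\]
The trading profit is $\sigma C$. The residual variance is $R$, so the variance of $F_\kappa$ is $\Sigma-R$. Finally, $D$ is the squared distance from $F_\kappa$ to the shifted and rescaled copies of the noise trade distribution. For $d=1$ these copies are all the normal laws.

By \eqref{eq:derivatives} and Gaussian integration by parts, $\E[m(\tz)\cdot\tz]=\kappa\,\E\tr S(\tz)$. That is,
\begin{equation}\label{eq:stein}
C=\kappa R .
\end{equation}
By Proposition \ref{prop:signal}(i) and \eqref{eq:profit}, $C$ is the largest covariance between $F_\kappa$ and $\gamma$. Hence
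\begin{equation}\label{eq:W2}
W_2^2\big(F_\kappa,N(\mu,\tau^2\Id)\big)=|\E\tv-\mu|^2+\Sigma-R-2\tau C+d\tau^2 ,
\end{equation}
and minimizing over $\mu$ and $\tau$ gives
\begin{equation}\label{eq:D}
D=\Sigma-R-\frac{C^2}{d}=\Sigma-\frac C\kappa-\frac{C^2}d .
\end{equation}

\begin{theorem}\label{thm:main}
For every prior, $C$ is Lipschitz on $(0,\infty)$ and
\begin{equation}\label{eq:main}
0\le C'(\kappa)\le\frac{R(\kappa)}{1+2\kappa^2R(\kappa)/d}\qquad\text{for a.e. }\kappa .
\end{equation}
The upper bound is an equality if $p=N(\mu,\tau^2\Id)$ for some $\mu$ and $\tau$. For any other prior it is strict a.e. When $\lambda$ increases or $\sigma_Z$ decreases:
\begin{enumerate}
\item[(i)] the variance of the posterior expected payoff, the trading profit, and the mutual information all strictly decrease;
\item[(ii)] the distance $D$ strictly decreases, unless $p=N(\mu,\tau^2\Id)$, in which case $D\equiv0$.
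\end{enumerate}
\end{theorem}

In terms of the profit $\Pi=\sigma C$, inequality \eqref{eq:main} bounds an elasticity:
\[
0\le-\frac{\partial\log\Pi}{\partial\log\lambda}\le\frac{1}{1+2\Pi/(d\lambda)} .
\]
By \eqref{eq:stein}, the residual variance is $\lambda\Pi/\sigma^2$, so an elasticity below one is what makes it rise with $\lambda$. Part (ii) needs the exact constant $2$.

The bound comes from the dispersion of the trader's order given the payoff. The envelope theorem gives $V'=C$. The response $V''$ is at most the average conditional variance, given $\tv$, of $\tv\cdot\tz-\beta(\tz)$, for any trial adjustment $\beta$ of the price schedule. Given $\tv$, the order $\tz$ has a log-concave density, whose curvature $\Id+\kappa^2S$ comes from the noise trades and from price impact. Price impact is high exactly where the residual uncertainty $S$ is high, and it limits the conditional variance. A dilation of the order supplies the second half of the constant $2$.

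The theorem has two further consequences. First, the expected terminal price impact, summed over assets, is $\E\tr\nabla^2\Gamma(Y_T)=C/\sigma=R/\lambda$. It therefore decreases in $\lambda$ and also in $\sigma_Z$: more noise trading makes the market deeper and the terminal price more accurate, for every prior.

Second, consider the leakage cost of \cite{VX2026}, which is $W_2^2(F_\kappa^c,G)$ with $F^c_\kappa$ the centered version of $F_\kappa$. By \eqref{eq:W2},
\[
W_2^2(F_\kappa^c,G)=D+\frac{(C-d\sigma)^2}{d}.
\]
The first term measures a mismatch of shape and never increases with $\lambda$. The second measures a mismatch of scale. It falls with $\lambda$ while $C>d\sigma$ and rises afterwards. This accounts for the U-shape in their Figure 1, and it shows that the leakage cost as a whole is not monotone, even for normal priors.

\subsection{The theorem is sharp}

In the rest of the main text, $d=1$. By \eqref{eq:D}, Theorem \ref{thm:main} says that $C$ increases and that $C/\kappa+C^2$ does not increase. The model imposes nothing more on the profits at two cost levels.

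\begin{proposition}\label{prop:range}
Fix $0<\kappa_1<\kappa_2$. As the prior varies, the closure of the set of pairs $(C(\kappa_1),C(\kappa_2))$ is
\[
\Big\{(C_1,C_2):\ 0\le C_1\le C_2,\quad \frac{C_2}{\kappa_2}+C_2^2\le\frac{C_1}{\kappa_1}+C_1^2\Big\}.
\]
\end{proposition}

One might hope that Theorem \ref{thm:main}(i) reflects a ranking of the signals themselves, as it does for a normal prior. One might also hope that part (ii) holds for other measures of non-normality. Write $s_\kappa:=\sqrt{\Sigma-R}$ for the standard deviation of $F_\kappa$. By \eqref{eq:W2}, the squared distance between $N(0,1)$ and the standardized $F_\kappa$ is
\begin{equation}\label{eq:std}
2\,(1-C/s_\kappa).
\end{equation}
The excess of the leakage cost over the bound of \cite{Gelbrich1990}, which \cite{VX2026} plot, is
\begin{equation}\label{eq:gelbrich}
W_2^2(F^c_\kappa,G)-(s_\kappa-\sigma)^2=2\sigma\,(s_\kappa-C).
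\end{equation}

\begin{proposition}\label{prop:fail}
Fix $\sigma>0$.
\begin{enumerate}
\item[(i)] There are a three-point prior, costs $\lambda_1<\lambda_2$, and a strike $k$ such that $\E(P_T-k)^+$ is strictly larger at $\lambda_2$ than at $\lambda_1$. Thus the laws $F_\kappa$ need not be monotone in the convex order, and the optimal signals need not be ranked in the Blackwell order.
\item[(ii)] For any $\lambda_1<\lambda_2$, there is a prior for which both \eqref{eq:std} and \eqref{eq:gelbrich} are strictly larger at $\lambda_2$ than at $\lambda_1$.
\end{enumerate}
\end{proposition}

Both examples involve rare payoffs. In (i), cheaper information raises the typical signal in each of two rare high states. A given high signal is then weaker evidence for the higher of the two. In (ii), a normal payoff is mixed with a rare and very large one. Detecting the rare payoff costs almost nothing, so the trader continues to detect it while she cuts back on learning about the normal component.

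\section{Expensive information}\label{sec:limit}

Although \eqref{eq:std} is not monotone, it may still vanish as $\lambda\to\infty$ or $\sigma_Z\to0$, and the kurtosis may tend to $3$. \cite{VX2026} observe this convergence of the kurtosis in their examples. For $q>1$, consider the tail condition
\begin{equation}\tag{T$_q$}
\Prob(|\tv|>x)=o\big(x^{-2q}(\log x)^{q/2}\big)\qquad\text{as }x\to\infty .
\end{equation}

\begin{proposition}\label{prop:limit}
Let $f_\kappa:=(m_\kappa-\E\tv)/\kappa$, and let $\kappa\to0$.
\begin{enumerate}
\item[(i)] For every prior, $f_\kappa(z)\to\Sigma z$ in $L^1(\gamma)$.
\item[(ii)] For $q>1$, the convergence holds in $L^q(\gamma)$ if and only if \textup{(T$_q$)} holds.
\item[(iii)] The standardized distance \eqref{eq:std} tends to $0$ if and only if \textup{(T$_2$)} holds. The kurtosis of $F_\kappa$ tends to $3$ if and only if \textup{(T$_4$)} holds.
\end{enumerate}
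\end{proposition}

For a Student prior with more than two degrees of freedom, the two limits in (iii) require at least four and at least eight degrees of freedom, respectively. The exponent $2q$ has a simple origin. A typical posterior mean differs from the prior mean by an amount of order $\kappa$. Payoffs larger than about $1/\kappa$, up to a logarithmic factor, are worth learning almost exactly. After division by $\kappa$, they contribute values of order $\kappa^{-2}$.

\section{Conclusion}\label{sec:conclusion}

For every prior with finite variance, costlier information and thinner noise trading reduce the variance of the posterior expected payoff and its Wasserstein distance to normality. This is so even though the optimal signals need not be ranked by informativeness. Our proof uses the entropy cost in an essential way, and we do not know whether the conclusions extend to other costs. With several assets, we control the total variance and the distance to rescaled noise trades. We have not settled the corresponding questions for individual assets or for the distance to all multivariate normal laws.

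\appendix
\section{Proofs}

We write $\phi$ and $\Phi$ for the standard normal density and distribution function. By \eqref{eq:density}, the conditional law of $\tz$ given $\tv=v$ is
\begin{equation}\label{eq:nu}
\nu_v(dz)\propto e^{-U_v(z)}dz,\qquad U_v(z):=\tfrac12|z|^2+b(z)-\kappa v\cdot z .
\end{equation}
By \eqref{eq:derivatives},
\begin{equation}\label{eq:U}
\nabla U_v(z)=z-\kappa\big(v-m(z)\big),\qquad \nabla^2U_v(z)=\Id+\kappa^2S(z).
\end{equation}

\subsection{Proof of Proposition \ref{prop:signal}}

\noindent\underline{Step 1}: Let $\ts$ be a signal, and let $\zeta\sim\gamma$ be conditionally independent of $\tv$ given $\ts$. The data processing inequality gives
\begin{equation}\label{eq:dp}
\sigma\E[\tv\cdot\zeta]-\lambda I(\tv;\ts)\le\sigma\E[\tv\cdot\zeta]-\lambda I(\tv;\zeta)\le\lambda V(\kappa).
\end{equation}
If both inequalities are equalities, then $(\tv,\zeta)\sim\pi_\kappa$ and $I(\tv;\ts)=I(\tv;\zeta)<\infty$. The chain rule yields $I(\tv;\ts\,|\,\zeta)=0$. The law of $\tv$ given $(\ts,\zeta)$ therefore equals both its law given $\ts$ and $p_\kappa(\cdot|\zeta)$.

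\medskip
\noindent\underline{Step 2}: We prove (i). Given $\ts$, draw a maximizer $\zeta$ in \eqref{eq:profit} from its conditional law given $\E[\tv|\ts]$, using independent randomization. Then $\Pi(\ts)=\sigma\E[\tv\cdot\zeta]$. By Step 1, the objective is at most $\lambda V(\kappa)$, and equality forces the stated distribution of posteriors. For the signal $\tz$ we have $\Pi(\tz)\ge\sigma\E[\tv\cdot\tz]$. So $\tz$ attains $\lambda V(\kappa)$, and this last inequality is an equality. The profit and the cost depend on a signal only through its distribution of posteriors, which proves the converse.

Choose $e\in\R^d$ such that $e\cdot\tv$ is not constant. Since $p_\kappa(\cdot|z)$ is equivalent to $p$, we have $e^\top S(z)e>0$ for every $z$. Hence $e\cdot m$ is strictly increasing along each line in the direction $e$. By Fubini's theorem, the level sets of $m$ are $\gamma$-null.

\medskip
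\noindent\underline{Step 3}: We prove (ii). Fix a pricing rule. The function $\Gamma_t$ solves the backward heat equation and is continuous up to time $T$. As in \cite{Back1992}, It\^o's formula gives
\[
\int_0^TP_t\cdot\theta_t\,dt=\Gamma(Y_T)-\E\Gamma(Z_T)-\int_0^TP_t\cdot dZ_t .
\]
The net payoff from any signal and admissible rate is thus
\begin{equation}\label{eq:payoff}
\E\big[\tv\cdot Y_T-\Gamma(Y_T)\big]+\E\Gamma(Z_T)-\lambda I(\tv;\ts).
\end{equation}
Under the strategy in (ii), $Y$ is a Brownian bridge to $\sigma\tz\sim G$, so it has the law of $Z$. In particular $\E\int_0^T|P_t|^2dt<\infty$, and the strategy is admissible. The terms involving $\Gamma$ in \eqref{eq:payoff} cancel. This strategy therefore earns $\lambda V(\kappa)$ under \emph{every} pricing rule.

Now take $\Gamma(y)=\lambda b(y/\sigma)$, so that $\nabla\Gamma(y)=m(y/\sigma)$. Consider any signal and admissible rate, and put $\zeta=Y_T/\sigma$. For every $z$, we have $\int e^{\kappa v\cdot z-a(v)-b(z)}p(dv)=1$. The variational inequality for relative entropy and the data processing inequality give
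\[
\E\big[\kappa\tv\cdot\zeta-a(\tv)-b(\zeta)\big]\le I(\tv;\zeta)\le I(\tv;\ts).
\]
So \eqref{eq:payoff} is at most $\lambda(\int a\,dp+\int b\,d\gamma)=\lambda V(\kappa)$, and the proposed strategy is a best response. Under it, $\sigma(\tz)\subset\mathcal F_T^Y\subset\sigma(\tz,Z)$, so $\E[\tv|\mathcal F_T^Y]=m(\tz)=P_T$. Because $Y$ has the law of $Z$, it follows that $P_t=\E[\tv|\mathcal F^Y_t]$.

Finally, in any inconspicuous equilibrium, $\zeta=Y_T/\sigma$ has law $\gamma$, and \eqref{eq:payoff} equals the left side of \eqref{eq:dp}. The trader could earn $\lambda V(\kappa)$ by deviating, so \eqref{eq:dp} holds with equality. Step 1 identifies the signal and the law of $(\tv,\zeta)$. Since $P_T$ is a function of $Y_T$, we obtain $P_T=\E[\tv|Y_T]=m(\zeta)$. \qed

\subsection{A variance inequality}

The following is a form of the dimensional Brascamp--Lieb inequality cited in the introduction. We include the usual $L^2$ proof for completeness.

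\begin{lemma}\label{lem:BL}
Let $\nu\propto e^{-U}dz$ be a probability measure on $\R^d$, with $U$ smooth and $\nabla^2U$ positive definite. For $g\in C^1\cap L^2(\nu)$ and $\alpha\in\R$,
\[
\Var_\nu(g)\le d\alpha^2+\int(\nabla g-\alpha\nabla U)^\top(\nabla^2U)^{-1}(\nabla g-\alpha\nabla U)\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $Lf=\Delta f-\nabla U\cdot\nabla f$. The space $LC_c^\infty$ is dense in the mean-zero subspace of $L^2(\nu)$. Indeed, if $k\in L^2(\nu)$ is orthogonal to it, then $k$ is smooth and $Lk=0$. Testing against $\chi^2k$, with $\chi\in C_c^\infty$, gives $\int\chi^2|\nabla k|^2d\nu\le4\int k^2|\nabla\chi|^2d\nu$. Letting the cutoff $\chi$ increase to $1$ shows that $k$ is constant.

Consequently, $\Var_\nu(g)$ is the supremum over $f\in C_c^\infty$ of
\[
\int\big\{-2gLf-(Lf)^2\big\}d\nu=\int\big\{2\nabla g\cdot\nabla f-\|\nabla^2f\|_{\mathrm{HS}}^2-\nabla f^\top\nabla^2U\,\nabla f\big\}d\nu ,
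\]
where we used Bochner's identity. We have $\|\nabla^2f\|_{\mathrm{HS}}^2\ge2\alpha\Delta f-d\alpha^2$ and $\int\Delta f\,d\nu=\int\nabla U\cdot\nabla f\,d\nu$. The right side is therefore at most
\[
d\alpha^2+\int\big\{2(\nabla g-\alpha\nabla U)\cdot\nabla f-\nabla f^\top\nabla^2U\,\nabla f\big\}d\nu .
\]
Maximizing the integrand pointwise over $\nabla f$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In Steps 1--3, $\kappa>0$ is fixed, and $b$, $m$, $S$, $C$, $R$ refer to this value.

\medskip
\noindent\underline{Step 1}: We bound $V$ near $\kappa$. For $\alpha\in\R$, set
\[
\beta(z):=\frac{b(z)}\kappa-\frac\alpha2|z|^2,\qquad g_v(z):=v\cdot z-\beta(z),\qquad \Lambda_v(h):=\log\int e^{hg_v}d\nu_v .
\]
Let $\pi$ have marginals $p,\gamma$ and finite mutual information $I_\pi$. By \eqref{eq:density}, its relative entropy with respect to $\pi_\kappa$ is $I_\pi-\kappa\E_\pi[v\cdot z]+V(\kappa)$. The variational inequality for relative entropy, applied conditionally on $v$, bounds this quantity below by $h\E_\pi[g_v(z)]-\int\Lambda_v(h)\,p(dv)$. Rearranging and maximizing over $\pi$, we get
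\begin{equation}\label{eq:dual}
V(\kappa+h)\le V(\kappa)+h\int\beta\,d\gamma+\int\Lambda_v(h)\,p(dv).
\end{equation}
Note that $\Lambda_v(0)=0$ and $\int\Lambda_v'(0)\,p(dv)=C-\int\beta\,d\gamma$.

\medskip
\noindent\underline{Step 2}: We justify a Taylor expansion under the integral in \eqref{eq:dual}. Suppose that $|h|<\kappa/2$ and $|h\alpha|<1/2$. The function
\[
U_{v,h}:=U_v-hg_v=\Big(1+\frac h\kappa\Big)(b-\kappa v\cdot z)+\frac{1-h\alpha}2|z|^2
\]
has Hessian at least $\frac12\Id$. So $\Lambda_v$ is finite and smooth on this interval, and $\Lambda_v''(h)$ is the variance of $g_v$ under $\nu_{v,h}\propto e^{-U_{v,h}}dz$. A direct computation gives
\[
g_v=-\frac{U_{v,h}}{\kappa+h}+\frac{1+\alpha\kappa}{\kappa+h}\,\frac{|z|^2}2 .
\]
Lemma \ref{lem:BL}, with $-1/(\kappa+h)$ as its parameter, yields
\[
\Lambda_v''(h)\le\frac{1}{(\kappa+h)^2}\Big\{d+2(1+\alpha\kappa)^2\int|z|^2d\nu_{v,h}\Big\}.
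\]
Integration by parts along rays gives $\int z\cdot\nabla U_{v,h}\,d\nu_{v,h}=d$. Uniform convexity gives $z\cdot\nabla U_{v,h}(z)\ge\frac14|z|^2-|\nabla U_{v,h}(0)|^2$, and $\nabla U_{v,h}(0)=(\kappa+h)(m(0)-v)$. Therefore $0\le\Lambda_v''(h)\le c\,(1+|v|^2)$, with $c$ independent of $v$ and $h$. By Taylor's formula and dominated convergence, \eqref{eq:dual} becomes
\begin{equation}\label{eq:taylor}
V(\kappa+h)\le V(\kappa)+hC+\frac{h^2}2\int\Var_{\nu_v}(g_v)\,p(dv)+o(h^2).
\end{equation}

\medskip
\noindent\underline{Step 3}: We estimate the second-order term. We have $\nabla g_v=v-m+\alpha z$, so \eqref{eq:U} gives
\[
\nabla g_v-\alpha\nabla U_v=(1+\alpha\kappa)(v-m).
\]
Apply Lemma \ref{lem:BL} with parameter $\alpha$, integrate over $v$, and condition on $\tz$. This yields
\[
\int\Var_{\nu_v}(g_v)\,p(dv)\le d\alpha^2+(1+\alpha\kappa)^2M,\qquad
M:=\E\tr\big[(\Id+\kappa^2S(\tz))^{-1}S(\tz)\big].
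\]
We now choose $\alpha=-\kappa M/(d+\kappa^2M)$. The bound becomes
\[
K(\kappa):=\Big(\frac1M+\frac{\kappa^2}d\Big)^{-1}.
\]
The map $x\mapsto x/(1+\kappa^2x)$ is strictly concave, and the eigenvalues of $S(\tz)$ have average expectation $R/d$. By Jensen's inequality, $M\le R/(1+\kappa^2R/d)$. Thus
\begin{equation}\label{eq:K}
K(\kappa)\le\frac{R}{1+2\kappa^2R/d}\le\Sigma .
\end{equation}

The first inequality in \eqref{eq:K} is an equality only if $S\equiv r\,\Id$, where $r=R/d$. In that case $b$ is quadratic. The cumulant generating function of $p_\kappa(\cdot|z)$ is $\xi\mapsto b(z+\xi/\kappa)-b(z)$, so this posterior is $N(m(0)+\kappa rz,\,r\Id)$. Averaging over $z$ gives $p=N(m(0),(r+\kappa^2r^2)\Id)$. For all other priors, the first inequality in \eqref{eq:K} is strict at every $\kappa$.

\medskip
\noindent\underline{Step 4}: We pass to derivatives. As a supremum of affine functions, $V$ is convex, and $V(\kappa+h)\ge V(\kappa)+hC(\kappa)$. Together with Steps 2 and 3, this gives, at every $\kappa>0$,
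\begin{equation}\label{eq:sandwich}
0\le V(\kappa+h)-V(\kappa)-hC(\kappa)\le\tfrac12K(\kappa)h^2+o(h^2).
\end{equation}
So $V'=C$. The continuous function $V(\kappa)-\Sigma\kappa^2/2$ has a nonpositive upper symmetric second derivative at every point, and it is therefore concave by Schwarz's criterion. Hence $C$ is nondecreasing and $\Sigma$-Lipschitz. Wherever $C'$ exists, \eqref{eq:sandwich} shows that $C'\le K$. This proves \eqref{eq:main} and its strictness.

By \eqref{eq:D} and \eqref{eq:stein}, $D$ is locally Lipschitz and
\begin{equation}\label{eq:Dprime}
\kappa D'=R-\Big(1+\frac{2\kappa^2R}d\Big)C'\qquad\text{a.e.}
\end{equation}
So $D$ is strictly increasing in $\kappa$ unless $p=N(\mu,\tau^2\Id)$. For that prior, let $r>0$ solve $r+\kappa^2r^2=\tau^2$. Put $\tv=\mu+\kappa r\tz+\sqrt r\,\tilde\epsilon$, with $\tz$ and $\tilde\epsilon$ independent standard normal vectors. This joint law has the form \eqref{eq:density}, so it is $\pi_\kappa$. Then $D\equiv0$, and \eqref{eq:Dprime} gives equality in \eqref{eq:main}. Part (ii) follows.

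For (i), let $\kappa_1<\kappa_2$, and write $C_i$, $I_i$ for the corresponding covariances and mutual informations. Since $p$ is not a point mass, $v\cdot z$ is not $p\otimes\gamma$-a.e.\ the sum of a function of $v$ and a function of $z$. By \eqref{eq:density}, $\pi_{\kappa_1}\ne\pi_{\kappa_2}$. Uniqueness of the maximizers now gives
\[
\kappa_1(C_2-C_1)<I_2-I_1<\kappa_2(C_2-C_1).
\]
Hence $C_2>C_1$ and $I_2>I_1$. The profit $\sigma C(\sigma/\lambda)$ is therefore strictly monotone in both parameters, and the variance $\Sigma-R=D+C^2/d$ is strictly increasing in $\kappa$. \qed

\subsection{An auxiliary lemma on rare payoffs}

Let $d=1$. For $\tau\ge0$, let $V^\tau$ and $C^\tau$ correspond to the prior $N(0,\tau^2)$, with $V^0=C^0=0$. By \eqref{eq:D} and Theorem \ref{thm:main}(ii), $C^\tau(\kappa)$ is the nonnegative root of $C/\kappa+C^2=\tau^2$.

\begin{lemma}\label{lem:rare}
Let $\epsilon_n\downarrow0$ and $z_n:=\Phi^{-1}(1-\epsilon_n)$. Suppose that $L_n>0$ and $L_n\phi(z_n)\to c\in[0,\infty)$. For the priors
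\[
p_n:=(1-\epsilon_n)N(0,\tau^2)+\epsilon_n\delta_{L_n},
\]
the covariances satisfy $C_n(\kappa)\to C^\tau(\kappa)+c$ at every $\kappa>0$.
\end{lemma}

\begin{proof}
The functions involved are convex and differentiable, so it suffices to show that $V_n(\kappa)\to V^\tau(\kappa)+c\kappa$.

Let $(v_n,z)$ be optimal for $p_n$, and let $J=\{v_n=L_n\}$. Define $v$ as $v_n$ outside $J$ and as an independent $N(0,\tau^2)$ draw on $J$. Then $v\sim N(0,\tau^2)$ and $I(v;z)\le I(v_n;z)$. Moreover, $\E[(v_n-v)z]=L_n\E[z;J]\le L_n\phi(z_n)$. Hence $V_n\le V^\tau+\kappa L_n\phi(z_n)$.

Conversely, let $(v,z')$ be optimal for $N(0,\tau^2)$, and let $J$ be an independent event of probability $\epsilon_n$. Outside $J$, put $v_n=v$ and $z=\Phi^{-1}((1-\epsilon_n)\Phi(z'))$. On $J$, put $v_n=L_n$ and let $z$ be an independent standard normal variable conditioned to exceed $z_n$. Then $v_n\sim p_n$ and $z\sim\gamma$. The event $J$ is determined by either variable, so
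\[
I(v_n;z)=(1-\epsilon_n)I(v;z')-\epsilon_n\log\epsilon_n-(1-\epsilon_n)\log(1-\epsilon_n).
\]
Also, $\Phi^{-1}((1-\epsilon_n)\Phi(z'))$ converges to $z'$ pointwise and with its second moment, hence in $L^2$. It follows that $\E[v_nz]\to\E[vz']+c$, and $\liminf V_n\ge V^\tau+c\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:range}}

The inequalities are necessary by Theorem \ref{thm:main} and \eqref{eq:D}. Conversely, fix $C_1\ge0$ and let $\bar\tau^2=C_1/\kappa_1+C_1^2$. For $\tau\in[0,\bar\tau]$, put $c=C_1-C^\tau(\kappa_1)\ge0$. Lemma \ref{lem:rare}, with $L_n=1+c/\phi(z_n)$, shows that
\[
\big(C_1,\ C_1+C^\tau(\kappa_2)-C^\tau(\kappa_1)\big)
\]
is a limit of attainable pairs. The second coordinate is continuous in $\tau$. It equals $C_1$ at $\tau=0$ and $C^{\bar\tau}(\kappa_2)$ at $\tau=\bar\tau$. These are the endpoints of the range allowed for $C_2$. \qed

\subsection{Proof of Proposition \ref{prop:fail}}

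\noindent\underline{Statement (i)}: Let $\epsilon=e^{-n^2/2}$, with $n\to\infty$. The prior puts mass $\epsilon$ on each of $6$ and $7$, and the remaining mass on $0$. Let $\kappa=un$, with $u\in\{1/9,1/8\}$. By \eqref{eq:posterior}, the posterior odds of state $i\in\{6,7\}$ against state $0$ are $t_i\eta_i(z)$, where $t_i>0$ is a constant and
\[
\eta_i(z):=\epsilon\,e^{i\kappa z-i^2\kappa^2/2}.
\]
We first show that $t_i\to1$. Averaging the posterior probability of state $i$ over $z$ gives
\begin{equation}\label{eq:bayes}
1=\E_i\Big[\frac{t_i}{1+t_6\eta_6(z)+t_7\eta_7(z)}\Big],
\end{equation}
where $z\sim N(i\kappa,1)$ under $\E_i$. In particular, $t_i\ge1$. Since $ij-j^2/2\le i^2/2\le49/2$, we have under $\E_i$
\[
\log\eta_j\le-\tfrac12n^2+\tfrac{49}2\kappa^2+O_P(n).
\]
The right side tends to $-\infty$ in probability because $7u<1$. For the index $i$ with the larger $t_i$, the integrand in \eqref{eq:bayes} is at least $(1/t_i+\eta_6+\eta_7)^{-1}$. If $t_i\ge1+\delta$ along a subsequence, Fatou's lemma would give $1\ge1+\delta$. So $t_6,t_7\to1$.

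For $z\ge9n/8$ and either value of $u$,
\[
\log\eta_6\ge n^2\Big(-\frac12+\frac{27u}4-18u^2\Big)\ge\frac{n^2}{36},\qquad
\log\frac{\eta_7}{\eta_6}=\kappa z-\frac{13}2\kappa^2\ge\frac{5n^2}{128}.
\]
Hence, uniformly in this range,
\[
7-m_\kappa(z)=\frac{7+t_6\eta_6}{1+t_6\eta_6+t_7\eta_7}=(1+o(1))\,e^{13\kappa^2/2-\kappa z}.
\]
Integrating against $\gamma$, we find
\[
\frac1{n^2}\log\int_{9n/8}^\infty(7-m_\kappa)\,d\gamma\ \longrightarrow\ \frac{13u^2}2-\frac{9u}8-\frac{81}{128}.
\]
The sum of the first two terms is $-5/128$ at $u=1/8$ and $-29/648$ at $u=1/9$, and $-5/128>-29/648$. For large $n$, therefore, $\int_{9n/8}^\infty m_{n/8}\,d\gamma<\int_{9n/8}^\infty m_{n/9}\,d\gamma$. Take $k=m_{n/8}(9n/8)$. Since $m_{n/8}$ is increasing,
\[
\int(m_{n/8}-k)^+d\gamma=\int_{9n/8}^\infty(m_{n/8}-k)\,d\gamma<\int_{9n/8}^\infty(m_{n/9}-k)\,d\gamma\le\int(m_{n/9}-k)^+d\gamma .
\]
This is the claim with $\lambda_1=8\sigma/n$ and $\lambda_2=9\sigma/n$. Blackwell dominance implies convex dominance of the posterior means, so the signal chosen at $\lambda_1$ does not dominate the one chosen at $\lambda_2$. The reverse dominance is excluded by Theorem \ref{thm:main}(i).

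\medskip
\noindent\underline{Statement (ii)}: Apply Lemma \ref{lem:rare} with $\tau=1$ and $L_n=\epsilon_n^{-1/2}$. H\"older's inequality gives $\phi(z_n)=\E[\tz;\tz>z_n]\le(3\epsilon_n^3)^{1/4}$, so $c=0$. The variance of $p_n$ tends to $2$. Writing $x=C^1(\kappa)$, we obtain $C_n(\kappa)\to x$ and, by \eqref{eq:stein},
\[
s_\kappa^2\to2-x/\kappa=1+x^2 .
\]
Thus \eqref{eq:std} tends to $2(1-x/\sqrt{1+x^2})$, and \eqref{eq:gelbrich} tends to $2\sigma(\sqrt{1+x^2}-x)$. Both limits strictly decrease in $x$, and $x$ strictly decreases in $\lambda$. Any sufficiently large $n$ gives the required prior. \qed

\subsection{Proof of Proposition \ref{prop:limit}}

Shifting the payoff affects neither $f_\kappa$ nor (T$_q$), so we assume $\E\tv=0$.

\medskip
\noindent\underline{Statement (i)}: Since $V\ge0$, we have $I(\tv;\tz)\le\kappa C\le\kappa^2\Sigma$. By Pinsker's inequality, $\pi_\kappa\to p\otimes\gamma$ in total variation. Hence $\E[\psi(\tv)|\tz]\to\E\psi(\tv)$ in $L^r(\gamma)$ for bounded $\psi$ and $1\le r<\infty$. Truncation extends this to $\psi\in L^r(p)$. In particular, $m_\kappa\to0$ in $L^2$ and $S\to\Sigma$ in $L^1$. The function $f_\kappa(z)-\Sigma z$ has mean zero and derivative $S-\Sigma$. The Gaussian Poincar\'e inequality in $L^1$ gives (i).

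\medskip
\noindent\underline{Statement (ii), necessity}: Suppose that (T$_q$) fails. Then there are $x_n\to\infty$ and $c_0>0$ such that the events $A_n=\{|\tv|>x_n\}$ satisfy
\[
\Prob(A_n)\ge c_0\,x_n^{-2q}(\log x_n)^{q/2}.
\]
By Jensen's inequality, $\exp(r\E[|\tz|\mid A_n])\le2e^{r^2/2}/\Prob(A_n)$ for all $r>0$. Optimizing in $r$ gives $\E[|\tz|\mid A_n]\le c_1\sqrt{\log x_n}$ for large $n$, with $c_1$ independent of the coupling. Choose $\kappa=\kappa_n:=2c_1\sqrt{\log x_n}/x_n$, which tends to $0$.

Since $\int U_v'\,d\nu_v=0$, equation \eqref{eq:U} gives $\tv=\E[m(\tz)+\tz/\kappa\mid\tv]$. It follows that $\E[|m(\tz)|\mid A_n]\ge x_n/2$. Therefore
\[
\E\big[|f_{\kappa_n}(\tz)|^q;A_n\big]\ge\Prob(A_n)\Big(\frac{x_n}{2\kappa_n}\Big)^q\ge\frac{c_0}{(4c_1)^q}.
\]
As $\Prob(A_n)\to0$, the functions $|f_{\kappa_n}|^q$ are not uniformly integrable, and $L^q$ convergence fails.

\medskip
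\noindent\underline{Statement (ii), sufficiency}: Assume (T$_q$). We show that $|f_\kappa|$ is bounded by a fixed function in $L^q(\gamma)$ plus a term that tends to zero in $L^q(\gamma)$. Together with (i), this gives the result. By symmetry, it suffices to treat $z\ge0$. Below, $c$ denotes constants that depend only on $p$ and $q$. Integrating (T$_q$) gives
\begin{equation}\label{eq:tail}
\E\big[|\tv|^r;|\tv|>x\big]=o\big(x^{r-2q}(\log x)^{q/2}\big)\qquad\text{for }r\in\{2,q\}.
\end{equation}
For small $\kappa$, let $y_\kappa$ be the largest root of
\begin{equation}\label{eq:cutoff}
y^{q-1}e^{-y^2/2}=\kappa^{2q}.
\end{equation}
Then $y_\kappa^2\sim4q\log(1/\kappa)$ and $\Prob(\tz>y_\kappa)\le\kappa^{2q}y_\kappa^{-q}$.

Consider first $z>y_\kappa$. For fixed $\delta>0$, use Jensen's inequality and split at $|\tv|=\delta y_\kappa/\kappa$. By \eqref{eq:tail},
\[
\E\big[|m(\tz)|^q;\tz>y_\kappa\big]\le\E\big[|\tv|^q;\tz>y_\kappa\big]\le\delta^q\kappa^q+o(\kappa^q).
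\]
Since $\delta$ is arbitrary, $f_\kappa\mathbf 1_{\{z>y_\kappa\}}\to0$ in $L^q(\gamma)$. On $[0,1]$ we have $|f_\kappa|\le c$, because $f_\kappa$ is increasing and bounded in $L^1(\gamma)$.

It remains to treat $[1,y_\kappa]$. The laws $\nu_v$, $v\in\R$, in \eqref{eq:nu} form an exponential family with parameter $\kappa v$. By Lemma \ref{lem:BL} with $\alpha=0$, all of them have variance at most $1$. Their mean $\bar z(v)$ is therefore $\kappa$-Lipschitz, and $\nu_v(z>\bar z(v)+r)\le e^{-r^2/2}$ for $r\ge0$. Since $\E\bar z(\tv)=0$, we have $|\bar z(v)|\le\kappa(|v|+\E|\tv|)$.

Let $\eta=1/(8q)$, and take $\kappa$ so small that $\kappa\E|\tv|\le\eta$. If $y\ge1$ and $|v|\le\eta y/\kappa$, then $\bar z(v)\le2\eta y$, and so $\nu_v(z>y)\le e^{2\eta y^2-y^2/2}$. For the remaining values of $v$ we use \eqref{eq:tail} with $r=2$. We obtain, for $1\le y\le y_\kappa$,
\[
\Theta(y):=\int_y^\infty S\,d\gamma\le\E[\tv^2;\tz>y]\le\Sigma\,e^{2\eta y^2-y^2/2}+\delta_\kappa\,\kappa^{2q-2}y_\kappa^q\,y^{2-2q},
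\]
where $\delta_\kappa\to0$ does not depend on $y$. Now $f_\kappa'=S=-\Theta'/\phi$. Integration by parts gives
\[
|f_\kappa(y)|\le c+\int_1^y\frac{x\,\Theta(x)}{\phi(x)}\,dx\le c\,e^{2\eta y^2}+c\,\delta_\kappa\,\kappa^{2q-2}y_\kappa^q\,y^{2-2q}e^{y^2/2}.
\]
The first term belongs to $L^q(\gamma)$ because $2\eta q<1/2$. The $q$th power of the second term has $\gamma$-integral over $[1,y_\kappa]$ at most
\[
c\,\delta_\kappa^q\Big(\kappa^{2q}y_\kappa^{1-q}e^{y_\kappa^2/2}\Big)^{q-1}=c\,\delta_\kappa^q ,
\]
by \eqref{eq:cutoff}. This tends to zero.

\medskip
\noindent\underline{Statement (iii)}: Given (i), convergence in $L^q(\gamma)$ is equivalent to convergence of $\|f_\kappa\|_q$ to $\|\Sigma z\|_q$. By \eqref{eq:stein}, $C/s_\kappa=R/\|f_\kappa\|_2$, and $R\to\Sigma$ by the proof of (i). So \eqref{eq:std} vanishes in the limit exactly when $\|f_\kappa\|_2\to\Sigma$, that is, exactly under (T$_2$).

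Under (T$_4$), the kurtosis tends to $3$ by (ii). Conversely, suppose that it tends to $3$. Then $\|f_\kappa\|_4\le2\|f_\kappa\|_2$ for small $\kappa$, with both norms finite. H\"older's inequality $\|f_\kappa\|_2^3\le\|f_\kappa\|_1\|f_\kappa\|_4^2$ gives $\|f_\kappa\|_2\le4\|f_\kappa\|_1$. Thus $f_\kappa$ is bounded in $L^4$, and by (i) it converges in $L^2$. Convergence of the kurtosis now gives $\|f_\kappa\|_4\to\|\Sigma z\|_4$, and (T$_4$) follows from (ii). \qed

\end{document}
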